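# DIFFERENTIAL AND DIMENSIONAL RENORMALIZATION: AN EXACT RELATION TO ALL ORDERS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a closed formula for the differential renormalization of a Feynman graph with any number of loops, and prove that it equals the minimally subtracted amplitude of dimensional renormalization, finite parts included. The formula has one mass scale and involves no counterterms, no recursion and no integration in non-integer dimension. At $L$ loops the usual logarithm is replaced by a universal polynomial in $L$ logarithms, the normalized volume of the signed permutohedron. As a consequence, the non-Abelian Slavnov–Taylor identities hold to all orders without any adjustment of scales.

---

Differential renormalization, due to Freedman, Johnson and Latorre (FJL) [1], defines a singular real-space graph by writing it as a derivative of a locally integrable function, as in

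$$\frac1{x^4}\ \longrightarrow\ -\frac14\,\Box\,\frac{\ln M^2x^2}{x^2}\ .\tag{1}$$

Dunne and Rius [2] compared this method with dimensional renormalization for low-order massless graphs. They found agreement provided that certain finite counterterms, which vary from graph to graph, are discarded along with the poles. They suggested that the comparison might be carried to all orders.

Recursive all-order versions of the method were soon constructed [3,4]. Each divergent graph then carries a scale of its own, and symmetries have to be imposed by relating these scales. Smirnov [5] found a version that is automatically gauge invariant to all orders in the Abelian case, and left the non-Abelian case open. Constrained differential renormalization [6] respects non-Abelian gauge invariance at one loop, where it is equivalent to dimensional reduction [7]. The all-order real-space minimal subtraction of Ref. [8] modifies the propagators and does not preserve gauge invariance. On the dimensional side, the closest result known to us is that of Bergère and David [9], who wrote the renormalized amplitude as a convergent parametric integral by means of a subtraction operator with the structure of the forest formula.

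In this Letter we give a differential prescription that coincides *exactly*, graph by graph and to all orders, with minimal subtraction (MS). Masses, tensor numerators, power divergences and overlapping subdivergences are all allowed. After stating and proving the general result, we apply it to:

(i) massless scalar theory;

(ii) four-dimensional Yang–Mills theory; and

(iii) massless four-dimensional QED.

We work in Euclidean space of integer dimension $D\ge3$. The fields have spin at most one, and gauge fields are taken in Feynman gauge. A momentum-space integrand is thus a polynomial numerator divided by $\prod_e(q_e^2+m_e^2)$, where $e$ runs over the lines. Covariants are reduced to the normal form of Breitenlohner and Maison [10]: contractions are carried out, Dirac strings are antisymmetrized, and no identity special to one dimension is used before the end.

It suffices to consider graphs in which every line lies on a loop. "Graph" and "subgraph" will always have this meaning, and neither needs to be connected. An independent momentum enters each vertex, so that the amplitude is the Fourier transform of the real-space product of propagators. These momenta are denoted collectively by $p$.

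Let $A_\Gamma(\epsilon)$ be the amplitude of an $L$-loop graph $\Gamma$ in $d=D-2\epsilon$ dimensions, with a factor $\mu^{2\epsilon}$ for each loop. The MS counterterms $C_\gamma$ are polynomials in the momenta and masses, and polynomials in $1/\epsilon$ without constant term, such that

$$R_\Gamma(\epsilon)=A_\Gamma(\epsilon)+\sum_{\emptyset\ne\gamma\subseteq\Gamma}C_\gamma(\epsilon)*A_{\Gamma/\gamma}(\epsilon)\tag{2}$$

is regular at $\epsilon=0$ for every $\Gamma$ [10]. Here $\Gamma/\gamma$ is obtained by shrinking each component of $\gamma$ to a point, and $*$ denotes insertion at the resulting vertices. These conditions fix the $C_\gamma$ uniquely, by induction on the number of loops. The MS amplitude is $R^{\rm MS}_\Gamma=R_\Gamma(0)$. Massless lines are understood as zero-mass limits, which will be shown to exist as distributions.

Our prescription has two stages. The first involves no mass scale and serves to put the loops in order. Introduce a proper time $\alpha_e$ for each line. A *sector* $\sigma$ is an ordered list of lines $(e_1,\dots,e_L)$ whose removal leaves a spanning tree in each component; this is a variant of the sectors of Refs. [10,11]. Let $T$ be the set of remaining lines. Each $e_j$ closes one circuit with $T$, and we route the loop momentum $\ell_j$ around it. The union of the first $j$ circuits is a $j$-loop subgraph $\gamma_j$, and $\gamma_L=\Gamma$. Define

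$$\tau_j=\alpha_{e_j},\qquad t_j=\frac{\tau_j}{\tau_{j+1}}\ \ (j<L),\qquad t_L=\tau_L,\qquad \beta_f=\frac{\alpha_f}{\tau_j}\ \ (f\in T,\ f\in\gamma_j\setminus\gamma_{j-1}).\tag{3}$$

Let $\Delta_\sigma$ be the region in which $t_1,\dots,t_{L-1}$ and all the $\beta_f$ are at most 1. Apart from ties, each $\alpha$ lies in exactly one $\Delta_\sigma$. Indeed, $e_L$ must be the line with the largest proper time, $e_{L-1}$ the line with the largest proper time among those still on a loop after $e_L$ is deleted, and so on. Cutting the list after $e_k$ identifies the sectors having a given $\gamma_k=\gamma$ with the pairs $(\sigma',\sigma'')$ of sectors of $\gamma$ and $\Gamma/\gamma$.

To avoid surface terms we smooth the walls. Let $\chi_\sigma(\alpha)$ be the probability that $(\xi_e\alpha_e)$ lies in $\Delta_\sigma$, where the $\xi_e$ are independent and have a common smooth density supported in $[1,2]$. Then $\chi_\sigma$ is smooth, and is supported in the box $B$ on which $t_1,\dots,t_{L-1}$ and the $\beta_f$ lie in $[0,2]$. It ceases to depend on any one of these variables when that variable is below $\frac12$, and

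$$\sum_\sigma\chi_\sigma=1,\qquad\qquad \chi_\sigma=\chi_{\sigma'}\chi_{\sigma''}\quad\text{for }t_k<\tfrac12 .\tag{4}$$

In the sector $\sigma$, integrate the numerator against $\exp(-\sum_e\alpha_eq_e^2)$ over $\ell_1,\ell_2,\dots$ in turn. At step $j$ the coefficient of $\ell_j^2$ is $a_j=U_j/U_{j-1}$, where $U_j$ is the Kirchhoff (first Symanzik) polynomial of $\gamma_j$ and $U_0=1$. Complete the square, apply Wick's theorem, and reduce the part of the numerator belonging to $\gamma_j$ to normal form. A trace $\delta_{\mu\mu}$ produced at step $j$ is recorded as $D-2z_j$, where $z_j$ is for the moment a symbol. With respect to the measure $[d\alpha]=\prod_e d\alpha_e/\alpha_e$, the resulting integrand is

$$J_\sigma=(4\pi)^{-LD/2}\,U_L^{-D/2}\,P_\sigma(\alpha,p;z)\,e^{-E}\prod_e\alpha_e,\qquad E=V+\sum_e m_e^2\alpha_e .\tag{5}$$

Here $V=\min_\ell\sum_e\alpha_eq_e^2$, and $P_\sigma$ is a polynomial in $p$ and $z$. For a scalar graph without derivative couplings $P_\sigma=1$. At $z=0$, Eq. (5) is the ordinary $D$-dimensional integrand and does not depend on $\sigma$.

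The second stage introduces the logarithms and the derivatives. The logarithms are

$$u_j=\ln\big(4\pi\mu^2\,U_j/U_{j-1}\big),\qquad j=1,\dots,L .\tag{6}$$

Define the linear forms

$$\lambda_k(z)=z_1+\dots+z_k,\qquad s_k(z)=z_k-z_{k+1}\ \ (k<L),\qquad s_L(z)=z_L .$$

The logarithms enter through the polynomial

$$W_L(u)=\frac1{2^L(L!)^2}\sum_w\frac{(w\zeta\cdot u)^L}{s_1(w\zeta)\cdots s_L(w\zeta)},\tag{7}$$

where $w$ runs over the $2^LL!$ signed permutations. We shall see that the sum does not depend on the generic vector $\zeta$. The first two cases are

$$W_1=u_1,\qquad W_2=\tfrac14\big(u_1^2+2u_1u_2-u_2^2\big).$$

This polynomial is known in another setting. For $u_1\ge\dots\ge u_L\ge0$, the number $2^LL!\,W_L(u)$ is the volume of the convex hull of all signed permutations of $u$ [12]. We shall not need that fact.

The derivatives are built from $N_k=\sum_{e\in\gamma_k}\alpha_e\,\partial/\partial\alpha_e=t_k\,\partial/\partial t_k$. Let $r_k$ be the total degree of the numerator in $\ell_1,\dots,\ell_k$, and let $|\gamma_k|$ be the number of lines of $\gamma_k$. Choose any integer $\omega_k$ not smaller than the degree of divergence $kD-2|\gamma_k|+r_k$, and put

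$$\mathcal D_k=(\lambda_k-N_k)\prod_{n=1}^{\omega_k}\Big(1+\frac{N_k}{n/2-\lambda_k}\Big).\tag{8}$$

The product is empty if $\omega_k\le0$. We define the differentially renormalized amplitude by

$$\boxed{\ R^{\rm diff}_\Gamma=\sum_\sigma\int[d\alpha]\ \mathcal D_1\cdots\mathcal D_L\big[\chi_\sigma\,J_\sigma\,W_L(u)\big],\qquad z_j=\frac{\partial}{\partial u_j}\ }\tag{9}$$

The $z_j$ act only on the polynomial $W_L$, so the expansion of (8) in powers of $\lambda_k$ terminates. The $N_k$ act on all of the $\alpha$-dependence, including that of the $u_j$. When they act on $e^{-V}$ they bring down momenta, and these are the real-space derivatives of Eq. (1).

**Theorem.**

(a) *The integral (9) converges absolutely at each $p$ if all masses are positive, and after smearing with a test function in general. In real space it is a finite sum of derivatives of locally integrable functions. If no line begins and ends at the same vertex, it equals the bare graph at separated points.*

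(b) *For every graph, $R^{\rm diff}_\Gamma=R^{\rm MS}_\Gamma$.*

The $\overline{\rm MS}$ amplitude is obtained by writing $e^{\gamma_E}\mu^2$ in place of $4\pi\mu^2$ in (6).

Several ingredients have earlier sources. Products of shifted scaling operators similar to (8) were used in real space in Ref. [4], and for the analytic continuation of parametric integrals by Panzer [13]. Inserting powers of $\ln U_L$ was considered in Ref. [5], and set aside there for lack of control over the symmetries. Regularization with several complex parameters, which we use in the proof, goes back to Speer and Ashmore [14]. What is new, as far as we know, is that the single polynomial (7) performs all the subtractions and that they are exactly the minimal ones.

For the proof, let the $z_j$ be complex numbers, put $I_\sigma=e^{z\cdot u}J_\sigma$, and define

$$H_\Gamma(z)=\sum_\sigma\int[d\alpha]\ \mathcal D_1\cdots\mathcal D_L\,[\chi_\sigma I_\sigma],\qquad F_\Gamma=\frac{H_\Gamma}{\lambda_1\cdots\lambda_L}.\tag{10}$$

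Thus $I_\sigma$ is the result of performing the $j$-th Gaussian integral in dimension $D-2z_j$. Once the integrand in (10) has an integrable bound uniform near $z=0$, we may differentiate under the integral. Since $e^{u\cdot\partial_v}W_L(v)|_{v=0}=W_L(u)$, this gives

$$R^{\rm diff}_\Gamma=H_\Gamma(\partial_v)\,W_L(v)\big|_{v=0}.\tag{11}$$

The argument has four steps.

*Step 1: convergence.* The values of $\ell_1,\dots,\ell_j$ that minimize $\sum_e\alpha_eq_e^2$ solve $j$ equations $\sum\pm\alpha_eq_e=0$, one for each of the first $j$ circuits. Divide the $i$-th equation by $\tau_i$. The coefficients then become polynomials on $B$, and the determinant is $U_j/\tau_1\cdots\tau_j\ge1$. Hence $a_j/\tau_j$ is smooth and positive on $B$, and the coefficients of all shifts of loop momenta are smooth on $B$. So are the coefficients of the line momenta $\bar q_e(p)$ at which the minimum $V$ is attained.

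It follows that $\chi_\sigma I_\sigma$ is a finite sum of terms

$$g\ \prod_e\alpha_e\prod_j\tau_j^{\,z_j-D/2-n_j},\qquad g=\psi(t,\beta;z)\,p^a\,e^{-E}.\tag{12}$$

Here $\psi$ is smooth on $B$ and entire in $z$, $p^a$ is a monomial, and $n_j\ge0$ counts the Wick contractions at step $j$. A shift of $\ell_j$ introduces only later loop momenta and external momenta, so $2(n_1+\dots+n_k)\le r_k$. The power of $t_k$ multiplying $g$ is therefore $\lambda_k-\nu_k$, where $2\nu_k$ is an integer not exceeding $\omega_k$.

To separate short from long distances, split the integral according to the largest index $h$ with $\tau_h\le1$, taking $h=0$ if there is none. As coordinates use $y_k=t_k$ for $k<h$, $y_h=\tau_h$, the $\beta_f$ of $\gamma_h$, and the $\alpha_e$ outside $\gamma_h$. Then $N_k=y_k\partial/\partial y_k$ for $k\le h$.

We claim that any product of the derivatives $\partial/\partial y_k$ $(k\le h)$ and $N_k$ $(k>h)$ maps $g$ to a function bounded by $C(1+|p|)^ne^{-E/2}$. This follows from three observations.

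- Derivatives of a smooth function on $B$ are bounded. For $h<L$ we have $\partial/\partial y_h=\tau_{h+1}^{-1}\partial/\partial t_h$ with $\tau_{h+1}>1$. For $h=L$ such a function does not depend on $y_h$.
- A derivative of $E$ containing some $\partial/\partial y_k$ is $O(1+|p|^2)$. This is because $\partial E/\partial\alpha_e=\bar q_e^{\,2}+m_e^2$, and the proper times of $\gamma_h$ are monomials in $y$ and $\beta$.
- A derivative of $V$ made of $N$'s alone is bounded by $CV$, because $V$ is a ratio of two polynomials in $\alpha$ with non-negative coefficients. The mass term obeys the analogous bound.

Now let $k\le h$. On $y_k^{\lambda_k-\nu_k}g$, the operator $\mathcal D_k$ acts as a polynomial in $y_k\partial/\partial y_k$ applied to $g$. By (8), this polynomial vanishes at every integer $i$ with $0\le i\le\nu_k$. If $i_0$ is the number of such integers, it contains the factor $y_k^{i_0}(\partial/\partial y_k)^{i_0}$, and $i_0-\nu_k\ge\frac12$. We conclude that

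$$\begin{aligned}\big|\mathcal D_1\cdots\mathcal D_L[\chi_\sigma I_\sigma]\big|\ \le\ & C(1+|p|)^n\,e^{-E/2}\prod_{k\le h}y_k^{\frac12+{\rm Re}\,\lambda_k}\prod_{j>h}\tau_j^{1-\frac D2+{\rm Re}\,z_j}\\ &\times\prod_{f\in T\cap\gamma_h}\beta_f\prod_{f\in T\setminus\gamma_h}\alpha_f .\end{aligned}\tag{13}$$

The constant is uniform for bounded masses, and locally uniform in $z$ away from the poles of (8).

For positive masses, (13) is integrable whenever all ${\rm Re}\,\lambda_k>-\frac12$. This holds for external momenta spanning any number of dimensions, and for each normal form separately.

For the general case, let $p_f$ be the momentum in the tree line $f$ when all $\ell_j$ vanish. The $p_f$ are coordinates on the space of external momenta. Since $\alpha_f\le C\tau_j$ whenever $\ell_j$ flows through $f$, we have $\alpha_fp_f^2\le C\sum_e\alpha_eq_e^2$ for all $\ell$. Thus $V\ge c\sum_f\alpha_fp_f^2$ with $c>0$, and for any test function $\varphi$,

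$$\int dp\,|\varphi(p)|\,(1+|p|)^ne^{-V/2}\le C\prod_{f\in T}(1+\alpha_f)^{-D/2}.\tag{14}$$

As $D\ge3$, the smeared bound is integrable for $|z_j|<1/(2L)$. Hence $H_\Gamma$ is holomorphic near $z=0$, and (9) converges absolutely. By dominated convergence, $H_\Gamma$ is continuous at zero mass, uniformly near $z=0$.

Increasing $\omega_k$ adds to (10) a term $\int[d\alpha]\,N_kY$ in which both $Y$ and $N_kY$ are integrable. Such a term vanishes, so $H_\Gamma$ does not depend on the choice of the $\omega_k$. For the same reason, all the $N_k$ may be dropped when the masses are positive and the ${\rm Re}\,z_j$ are large. When all $z_j$ equal $\epsilon$, $I_\sigma$ is the usual dimensionally regularized integrand for every $\sigma$. By (4) and analytic continuation,

$$F_\Gamma(\epsilon,\dots,\epsilon)=A_\Gamma(\epsilon).\tag{15}$$

We can now finish part (a). By the three observations above, the integrand of (9) is in each region a sum of terms $b(\alpha)\,p^a\,\Pi\,e^{-V}$. Here $\Pi$ is a product of quadratic forms $N\cdots NV$, each bounded by $CV$. The coefficient $b$ is bounded by the powers of $y,\tau,\beta,\alpha$ in (13) at $z=0$, times logarithms.

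In coordinates in which $V=|p|^2$, the polynomial $\Pi$ has bounded coefficients. The Fourier transform of $\Pi e^{-V}$ is therefore bounded by a constant times that of $e^{-2V}$. Smearing with a positive Gaussian and using (14), we see that its integral against $b(\alpha)[d\alpha]$ is a locally integrable function of the positions. The factor $p^a$ is a derivative acting on this function.

Finally, the Fourier transform of $(4\pi)^{-LD/2}U_L^{-D/2}e^{-V}$ is the product of heat kernels $\prod_e(4\pi\alpha_e)^{-D/2}e^{-x_e^2/4\alpha_e}$, where $x_e$ is the separation of the ends of $e$. If no $x_e$ vanishes, every term of (9) is separately integrable, and the terms containing an $N_k$ integrate to zero. We show in Step 4 that $\lambda_1\cdots\lambda_LW_L=1$. What remains is therefore the bare graph.

By continuity in the masses, it is enough to prove (b) when all masses are positive. We assume this from now on.

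*Step 2: factorization.* We claim that on the hyperplane $\lambda_k=0$,

$$H_\Gamma(z)=\sum_{\gamma\ \text{with }k\text{ loops}}\hat H_\gamma(z_1,\dots,z_{k-1})*H_{\Gamma/\gamma}(z_{k+1},\dots,z_L).\tag{16}$$

Here $\hat H_\gamma$ is the restriction of $H_\gamma$ to $\lambda_k=0$, and we claim also that it is a polynomial in the momenta and masses.

On this hyperplane $\mathcal D_k=-N_k\prod_n(1+2N_k/n)$, so the integral over $t_k$ reduces to its end points. The upper end contributes nothing, because of $\chi_\sigma$ if $k<L$ and because of the masses if $k=L$. At the lower end, the product over $n$ annihilates the negative powers of $t_k$ in the expansion of (12) and leaves the constant term unchanged. The integral over $t_k$ thus extracts the coefficient of $t_k^0$.

To find this coefficient, note that the first $k$ Gaussian integrations produce $I_{\sigma'}$, the integrand of $\gamma=\gamma_k$. The remaining ones are those of the sector $\sigma''$ of $\Gamma/\gamma$, with $I_{\sigma'}$ as a vertex factor. Since $t_k$ rescales the proper times of $\gamma$ and no others, expanding in $t_k$ amounts to expanding the exponential in $I_{\sigma'}$. This commutes with the remaining Gaussian integrations, whose quadratic form stays positive definite at $t_k=0$.

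By (4), the required coefficient is therefore

$$(\chi_{\sigma'}I^0_{\sigma'})*(\chi_{\sigma''}I_{\sigma''}),$$

where $I^0_{\sigma'}$ is the scale-invariant term in the expansion of $I_{\sigma'}$. This term is a polynomial in the momenta and masses.

The operators $\mathcal D_j$ with $j<k$ act only on the first factor. Those with $j>k$ act only on the second, and in them $\lambda_j=z_{k+1}+\dots+z_j$. We may take the $\omega_j$ large enough to serve for $\Gamma/\gamma$ as well. The integral and the sum over $(\sigma',\sigma'')$ now factorize, and the second factor gives $H_{\Gamma/\gamma}$. The same computation applied to $\gamma$ itself identifies the first factor with $\hat H_\gamma$. This proves (16).

*Step 3: minimal subtraction, one variable at a time.* Consider quotients of a function holomorphic at the origin by a product of linear forms with non-negative coefficients. For such a function $G(z_j,\dots,z_L)$, let $K_jG$ be its pole part at $z_j=0$, the later variables being held at small positive values. Put

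$$\rho_jG=\big[(1-K_j)G\big]_{z_j=z_{j+1}},\qquad z_{L+1}\equiv\epsilon .$$

Both $K_j$ and $\rho_j$ preserve this class of functions. We shall use the following remark twice.

> $(*)$ Suppose that, for fixed small positive $z_{k+1},\dots,z_L$, the function $\lambda_1\cdots\lambda_{k-1}G(z_1,\dots,z_L)$ is holomorphic at $z_1=\dots=z_k=0$. Then $K_k\rho_{k-1}\cdots\rho_1G=0$.

For $k=1$ this is immediate. For $k>1$, the denominators involve only $z_1,\dots,z_{k-1}$ once the later variables are fixed. After $\rho_{k-2}\cdots\rho_1$ they have become a power of $z_{k-1}$. The operation $1-K_{k-1}$ removes this power, so the result is holomorphic in $z_k$.

By (16), the hypothesis of $(*)$ holds for

$$G=F_\Gamma-\sum_{\gamma\ \text{with }k\text{ loops}}\frac{\hat H_\gamma}{\lambda_1\cdots\lambda_k}*F_{\Gamma/\gamma}(z_{k+1},\dots,z_L).$$

Consequently,

$$K_k\rho_{k-1}\cdots\rho_1F_\Gamma=-\sum_{\gamma\ \text{with }k\text{ loops}} c_\gamma(z_k)*F_{\Gamma/\gamma},\qquad c_\gamma\equiv-K_k\rho_{k-1}\cdots\rho_1\frac{\hat H_\gamma}{\lambda_1\cdots\lambda_k}.\tag{17}$$

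The quantity $c_\gamma$ depends only on $\gamma$. It is a polynomial in the momenta and masses, and a polynomial in $1/z_k$ without constant term.

The definition of $\rho_j$ gives the telescoping identity

$$\rho_L\cdots\rho_1F_\Gamma=F_\Gamma(\epsilon,\dots,\epsilon)-\sum_{k=1}^L\big[K_k\rho_{k-1}\cdots\rho_1F_\Gamma\big]_{z_k=\dots=z_L=\epsilon}.$$

Inserting (15) and (17), we obtain

$$\rho_L\cdots\rho_1F_\Gamma=A_\Gamma(\epsilon)+\sum_{\emptyset\ne\gamma\subseteq\Gamma}c_\gamma(\epsilon)*A_{\Gamma/\gamma}(\epsilon).\tag{18}$$

The left-hand side is regular at $\epsilon=0$, because the last operation removes the pole part of a function of one variable. The $c_\gamma$ thus have all the properties that characterize the MS counterterms in (2). Hence $c_\gamma=C_\gamma$, and

$$R^{\rm MS}_\Gamma=\Lambda(H_\Gamma),\qquad \Lambda(H)\equiv\Big[\rho_L\cdots\rho_1\frac{H}{\lambda_1\cdots\lambda_L}\Big]_{\epsilon=0}.\tag{19}$$

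*Step 4: the polynomial $W_L$.* The linear functional $\Lambda$ has three properties.

1. It depends only on the Taylor term of degree $L$, because the $\rho_j$ preserve degrees of homogeneity.
2. It vanishes on every multiple of $s_k\lambda_k$. For such a multiple, $H/\lambda_1\cdots\lambda_L=s_kG$ with $G$ as in $(*)$. There is then no pole at $z_k=0$, and the substitution $z_k=z_{k+1}$ sets $s_k$ to zero. For $k=L$, setting $\epsilon=0$ does so.
3. $\Lambda(\lambda_1\cdots\lambda_L)=1$.

These properties determine $\Lambda$. The common zeros of the $L$ quadrics $s_k\lambda_k$ form a union of linear subspaces defined over the reals. Since $\sum_ks_k\lambda_k=\sum_jz_j^2$, the origin is the only common zero. The quadrics are therefore a regular sequence, and the quotient of the polynomial ring by them has Hilbert series $(1+x)^L$. Its part of degree $L$ is one-dimensional. (This quotient is known as the cohomology ring of a Peterson variety, and its relation to volume polynomials is also known [15].)

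Now consider the average over signed permutations

$$\mathcal SH(z)=\frac1{2^LL!}\sum_w\frac{H(wz)}{s_1(wz)\cdots s_L(wz)}.\tag{20}$$

Its product with $\prod_iz_i\prod_{i<j}(z_i^2-z_j^2)$ is holomorphic and odd under every reflection in the group. That product is therefore divisible by each of these linear factors, so $\mathcal SH$ is itself holomorphic at the origin. As $\mathcal S$ lowers degrees by $L$, the functional $H\mapsto\mathcal SH(0)$ has property 1. It also follows that (7) is independent of $\zeta$ and equals $\mathcal S[e^{z\cdot u}](0)$. Therefore

$$\mathcal SH(0)=H(\partial_v)W_L(v)\big|_{v=0}.\tag{21}$$

For property 2, take $H=s_k\lambda_kY$ with $Y$ homogeneous of degree $L-2$. Sum first over the subgroup generated by the reflections in the planes $s_j=0$ with $j\ne k$. This subgroup fixes $\lambda_k$. By the same divisibility argument, its average of $Y/\prod_{j\ne k}s_j$ is a polynomial. That polynomial has degree $-1$, so it vanishes.

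For property 3, put $X_k=\lambda_1\cdots\lambda_k\,s_{k+1}\cdots s_L$ and use the identities

$$ks_k=(k+1)\lambda_k-k\lambda_{k+1}-\sum_{j<k}js_j\quad(k<L),\qquad Ls_L=\lambda_L-\sum_{j<L}js_j .$$

Modulo the quadrics, they give $X_{k-1}\equiv\frac{k+1}kX_k$ for $k<L$, and $X_{L-1}\equiv X_L/L$. Thus $X_L\equiv X_0$, and $\mathcal SX_0=1$ by inspection. In particular $\lambda_1\cdots\lambda_LW_L=1$, as used in Step 1.

We conclude that $\Lambda(H)=\mathcal SH(0)$. Equations (11), (19) and (21) now give $R^{\rm diff}_\Gamma=R^{\rm MS}_\Gamma$, which completes the proof. ∎

The proof also yields a closed solution of the MS recursion:

$$R^{\rm MS}_\Gamma=\lim_{z\to0}\ \frac1{2^LL!}\sum_wF_\Gamma(wz)\prod_{k=1}^L\frac{\lambda_k(wz)}{s_k(wz)}.\tag{22}$$

At one loop this is the average of $A_\Gamma(\epsilon)$ and $A_\Gamma(-\epsilon)$. At any order it involves only the unsubtracted amplitude $F_\Gamma$ of the graph itself, with weights that depend on nothing but $L$ and $z$.

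## 1. Massless Scalar Theory

We first check that (9) contains Eq. (1). For the one-loop bubble in $D=4$, the integrand is the same in both sectors, so the $\chi_\sigma$ add up to one. We have $U_1=\alpha_1+\alpha_2$ and $V=\kappa p^2$, with $\kappa=\alpha_1\alpha_2/U_1$. Since $N_1u_1=1$ and $N_1J=-VJ$,

$$(z_1-N_1)[J\,u_1]=u_1\,V J .$$

In real space the factor $p^2$ becomes $-\Box$. With $\eta=\alpha_1/U_1$ we find

$$\begin{aligned}R^{\rm diff}(x)&=-\frac{\Box}{(4\pi)^4}\int_0^1d\eta\int_0^\infty\frac{d\kappa}{\kappa^2}\,e^{-x^2/4\kappa}\,\ln\frac{4\pi\mu^2\kappa}{\eta(1-\eta)}\\ &=-\frac1{64\pi^4}\,\Box\,\frac{\ln M^2x^2}{x^2},\qquad\qquad \ln\frac{M^2}{\mu^2}=\gamma_E+\ln\pi+2 .\end{aligned}\tag{23}$$

This is the FJL expression, with its scale determined. If a numerator multiplies the bubble by $1+cz_1+O(z_1^2)$, then $u_1$ is replaced by $u_1+c$, so that

$$\ln M^2\ \longrightarrow\ \ln M^2+c .\tag{24}$$

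Next consider the two-loop vertex graph of $\phi^4$ theory in which lines 1 and 2 form a bubble $\gamma$, whose ends are joined to a third vertex by lines 3 and 4. Here we may use

$$U_1=\alpha_1+\alpha_2,\qquad U_2=U_1(\alpha_3+\alpha_4)+\alpha_1\alpha_2$$

in all sectors. To see this, note that in a sector with $\gamma_1\ne\gamma$, the subgraph $\gamma_1$ is a convergent triangle and $(\alpha_1+\alpha_2)/\tau_2$ is smooth and positive on $B$. The resulting change in $F_\Gamma$ therefore has no pole at $\lambda_1=0$, and it vanishes at $z_1=z_2$. Hence $H_\Gamma$ changes by a multiple of $s_1\lambda_1$, which $\Lambda$ annihilates.

With $N_1$ now scaling lines 1 and 2, the amplitude becomes

$$R^{\rm diff}=-\int[d\alpha]\,\Big[W_2(u)\,N_1(VJ)+\frac{\alpha_1\alpha_2}{2U_2}\,(u_1-u_2)\,VJ\Big].\tag{25}$$

Each term vanishes when either the bubble or the whole graph shrinks, and each carries at least two real-space derivatives.

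As a check on the finite part, let no momentum enter one end of the bubble, and put $l=\ln(e^{\gamma_E}p^2/4\pi\mu^2)$. Two successive one-loop integrations give, in terms of Euler's gamma function,

$$(4\pi)^4H=e^{(\gamma_E-l)\lambda_2}\,\frac{\Gamma(1-z_1)^2\,\Gamma(1-z_2)\,\Gamma(1-\lambda_2)\,\Gamma(1+\lambda_2)}{\Gamma(2-2z_1)\,\Gamma(2-z_1-2z_2)}.$$

The quadratic Taylor term of the right-hand side is

$$7z_1^2+8z_1z_2+4z_2^2-\frac{\pi^2}{12}(z_1^2+z_2^2)-l\,\lambda_2(3z_1+2z_2)+\frac{l^2}2\lambda_2^2 .$$

Acting on $W_2$, the monomials $z_1^2$, $z_1z_2$ and $z_2^2$ give $\frac12$, $\frac12$ and $-\frac12$. Hence

$$(4\pi)^4R^{\rm diff}=\tfrac12l^2-3l+\tfrac{11}2 .\tag{26}$$

In the conventional calculation, the bare graph has finite part $l^2-5l+\frac{19}2-\frac{\pi^2}{12}$. The one-loop counterterm graph has finite part $-\frac12l^2+2l-4+\frac{\pi^2}{12}$. Their sum agrees with (26).

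## 2. Four-Dimensional Yang–Mills Theory

Consider Yang–Mills theory in Feynman gauge, with sources $Y^a_\mu$ and $Z^a$ coupled to the BRS variations of the gauge field $A^a_\mu$ and the ghost $c^a$. All its graphs are of the type treated above.

To form Green functions one sets the momenta entering the internal vertices to zero, which is an infrared matter. With an auxiliary mass in the denominators, the Theorem holds at these momenta too. The two prescriptions therefore have the same limit when that mass is removed.

Breitenlohner and Maison [10] proved that, in massless theories without super-renormalizable couplings, the minimally subtracted Green functions exist to all orders and obey the action principle. The Yang–Mills action is BRS invariant in $d$ dimensions, so the action principle gives the Slavnov–Taylor identity with no breaking term.

By part (b) of the Theorem, the effective action $S_{\rm eff}$ computed from (9) is the MS effective action. With the gauge-fixing term removed, it therefore satisfies

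$$\int d^4x\,\Big(\frac{\delta S_{\rm eff}}{\delta A^a_\mu}\frac{\delta S_{\rm eff}}{\delta Y^a_\mu}+\frac{\delta S_{\rm eff}}{\delta c^a}\frac{\delta S_{\rm eff}}{\delta Z^a}\Big)=0\tag{27}$$

*at every loop order*, with the same scale $\mu$ in every graph. The same reasoning applies with vector-like quarks, and to the Ward identities of the background field method.

The relation to Ref. [2] can be seen at one loop. There the background field two-point function is reduced to a transverse operator acting on the scalar bubble, with the coefficient

$$\frac{8-15d/2}{2-2d}=\frac{11}3\Big(1-\frac{z_1}{66}+\dots\Big),\qquad d=4-2z_1 .$$

By (24), the scale of this graph is given by $\ln(M^2/\mu^2)=\gamma_E+\ln\pi+\frac{131}{66}$. This is the constant that appears as a finite counterterm in Eq. (16) of Ref. [2]. Here the prescription itself supplies it.

## 3. Massless Four-Dimensional QED

The Ward identities of QED hold to all orders by the argument of Section 2. It is instructive to see how this happens at one loop.

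The vacuum polarization is quadratically divergent. With $\eta$ as in Section 1, its numerator gives, up to a constant factor,

$$P_{\mu\nu}=2\eta(1-\eta)\,(p_\mu p_\nu-\delta_{\mu\nu}p^2)+\delta_{\mu\nu}\,\frac{1-z_1+V}{U_1}.\tag{28}$$

The second term is not transverse. However,

$$(1-z_1+V)\,U_1^{z_1-1}e^{-V}=-N_1\big[U_1^{z_1-1}e^{-V}\big],$$

and $N_1$ commutes with $\mathcal D_1$. This term therefore contributes to (10) the derivative of an integrable function, and drops out.

In the electron self-energy the Dirac algebra gives a factor $d-2$. The graph is then proportional to $\gamma\cdot p$ times $(1-z_1)$ times the scalar bubble.

The vertex splits into a part that needs no renormalization and a trace part [1,2]. The trace part is the scalar bubble multiplied by $(d-2)^2/d=1-\frac32z_1+\dots$. By (24), the scales of the two graphs are

$$\ln M_\Sigma^2=\ln M^2-1,\qquad \ln M_V^2=\ln M^2-\tfrac32,\qquad\text{so that}\qquad \ln\frac{M_\Sigma}{M_V}=\frac14 .\tag{29}$$

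In Refs. [1,2] this relation had to be imposed to satisfy the Ward identity. Here it follows from (9).

To conclude, Eq. (9) is a differential renormalization that agrees with minimal subtraction for every graph of the class considered, so the finite counterterms separating the two methods in Ref. [2] are absent at all orders. Two limitations should be noted. First, the number of sectors grows rapidly with $L$, and we make no claim of computational efficiency. Second, although every integral is taken in the physical dimension, index traces must be recorded through the operators $\partial/\partial u_j$. Some such rule is unavoidable, since a renormalization that respects shift invariance and the cancellation of propagators cannot commute with index contraction [16]. The well-known difficulties with $\gamma_5$ are therefore not removed by our construction.
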